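\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\red}{\rightsquigarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introlow}{Theorem \ref{thm:low}}
\newtheorem*{introtriple}{Theorem \ref{thm:triple}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}

\title[General fat points in $\PP^1\times\PP^1$: a short proof]{A short proof of the formulas for general fat points in $\PP^1\times\PP^1$}
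\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlini, Catalisano and Oneto determined the bi-graded Hilbert function of general points of multiplicity $m$ in $\PP^1\times\PP^1$ in two situations: when one entry of the bi-degree is at most $m$, and in every bi-degree when $m=3$. We give a short, self-contained proof of both results. The first becomes a count of monomials. For the second, we degenerate the rectangle of monomials of a given bi-degree to a diagram with only three rows, where a triple point is imposed by subtracting $(3,2,1)$ from the lengths of the rows.
\end{abstract}

\maketitle

\section{Introduction}

A classical interpolation problem asks how many independent curves of a given degree have prescribed multiplicities at general points of the plane. A count of parameters gives a lower bound, and the SHGH Conjecture predicts when this bound is attained; see \cite{CM01}. In algebraic terms, one asks for the Hilbert function of an ideal of \emph{fat points}.

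This note concerns the bi-graded version of the problem, on $\PP^1\times\PP^1$. Double points were treated by M.V.~Catalisano, A.V.~Geramita and A.~Gimigliano \cite{CGG05}. Later, E.~Carlini, M.V.~Catalisano and A.~Oneto \cite{CCO} treated points of any multiplicity in low bi-degrees, and triple points in all bi-degrees. They transfer the question to $\PP^2$ and, for triple points, apply the differential Horace method of J.~Alexander and A.~Hirschowitz \cite{AH00}. Their induction depends on the degree modulo $5$ and has to be steered past each defective case.

We prove the same two theorems by working with spaces of monomials. The only tools are the Vandermonde determinant and the semicontinuity of the rank of a matrix.

\subsubsection*{Formulation of the problem and main results}
Let $S=\CC[x_0,x_1;y_0,y_1]$, with its usual bi-grading. Given general points $P_1,\ldots,P_s$ of $\PP^1\times\PP^1$, with ideals $\wp_1,\ldots,\wp_s$, and an integer $m\geq1$, we write $\XX=mP_1+\cdots+mP_s$ for the scheme with ideal $I_\XX=\wp_1^m\cap\cdots\cap\wp_s^m$. The problem is to find
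$$\HF_\XX(a,b)=\dim_\CC(S/I_\XX)_{(a,b)}.$$
By symmetry, it is enough to consider $a\geq b$. The following statements are Theorems 3.10 and 4.6 of \cite{CCO}. Here $\binom{i}{j}=0$ for $i<j$.

\begin{introlow}
Suppose that $0\leq b\leq\min\{a,m\}$. If $s=2k+1$ and $c:=a-bk-s(m-b)$ satisfies $0\leq c\leq b-2$, then $\HF_\XX(a,b)=(a+1)(b+1)-\binom{c+2}{2}$. In all other cases,
$$\HF_\XX(a,b)=\min\left\{(a+1)(b+1),\ s\binom{m+1}{2}-s\binom{m-b}{2}\right\}.$$
\end{introlow}

\begin{introtriple}
Suppose that $m=3$ and $a\geq b\geq1$. Then $\HF_\XX(a,b)=\min\{(a+1)(b+1),6s\}$, apart from the following cases:
\begin{enumerate}
\item if $b=1$ and $5s<2(a+1)$, the value is $5s$;
\item if $s=2k+1$, the value is $(a+1)(b+1)-1$ in bi-degrees $(4k+1,2)$ and $(3k,3)$, and it is $6s-1$ in bi-degree $(3k+1,3)$;
\item if $s=5$ and $(a,b)=(5,4)$, the value is $29$.
\end{enumerate}
\end{introtriple}

The difficulty lies in the range $a,b\geq4$ of the second theorem. There we use no induction on the bi-degree. We slide the rectangle of exponents along a lattice direction whose lines meet it in at most three points. This replaces the rectangle by a triple of integers, and non-defectivity follows from one inequality and one parity condition. When the parity is wrong, we first remove a corner of the rectangle. Apart from the defective bi-degree $(5,4)$, four rectangles are left over, and each takes one line.

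\begin{remark}
There are other approaches to triple points, all of which cover more linear systems than we do. A.~Laface \cite{La02} studied them on Hirzebruch surfaces by degenerating the surface; as noted in \cite{CCO}, his list omits case (3). M.~Dumnicki \cite{Du10} treated equal multiplicities up to $8$ on these surfaces, with the help of a computer. Closest to this note is the work of T.~Lenarcik \cite{Le08}, who classified the special systems on $\PP^1\times\PP^1$ with mixed multiplicities at most $3$. His proof uses a uniqueness criterion for tilings and a list of admissible tiles obtained by computation. It ends with explicit tilings for the rectangles with both sides between $6$ and $11$ and for the rectangles $5\times k$ with $6\leq k\leq18$.
\end{remark}

\begin{remark}
The elementary operations that we use are known. Spaces of monomials and their reductions are the basis of \cite{DJ07,Du10}, and Lemma \ref{lem:moves}(3) is an instance of the reduction used there. Related shifts of lattice points occur in \cite{LL90}. Compressing exponents along lattice lines, and counting these lines by their number of points, appear in the work around OpenAI's proof of Nagata's conjecture \cite{OAI}; see \cite{It26}, \cite[Proposition 2.4]{Te26} and \cite[Proposition 2.4]{Ma26}. The recursion in Section \ref{sec:low} is a pair of classical elementary transformations of a ruled surface, written in monomials. What we add is the criterion for three rows (Proposition \ref{prop:three}) and the observation that the whole problem of triple points reduces to it. Everything we need is proved below.
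\end{remark}

\subsubsection*{Structure of the paper}
Section \ref{sec:tools} introduces diagrams and their degenerations. Section \ref{sec:low} deals with low bi-degrees, and Section \ref{sec:triple} with triple points.

\section{Approach and tools}\label{sec:tools}

\subsection{Diagrams}
Fix the multiplicity $m$.

\begin{definition}
A \emph{diagram} is a finite set $D\subset\ZZ^2$. Let $V_D$ be the span of the monomials $x^iy^j$ with $(i,j)\in D$. We denote by $h_s(D)$ the dimension of the space of elements of $V_D$ that vanish to order at least $m$ at $s$ general points of $(\CC^*)^2$.
\end{definition}

By semicontinuity, any particular choice of $s$ distinct points gives a space of dimension at least $h_s(D)$. If $D\subset\NN^2$, these points may be taken anywhere in $\CC^2$. Dehomogenizing, we get
$$\HF_\XX(a,b)=(a+1)(b+1)-h_s(R_{a,b}),\qquad R_{a,b}=\{(i,j):0\leq i\leq a,\ 0\leq j\leq b\}.$$

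\begin{notation}
We put $\Delta=\{(i,j)\in\NN^2:i+j<m\}$. A sequence $(n_1,\ldots,n_k)$ of non-negative integers stands for the diagram $\{(i,j):0\leq j<k,\ 0\leq i<n_{j+1}\}$, whose rows have these lengths from bottom to top. A non-increasing sequence is a \emph{partition}. Exponents indicate repetition, so that $R_{A-1,B-1}=(A^B)$.
\end{notation}

\subsection{Lemmata}
To \emph{slide the rows} of a diagram is to replace each row, say with $n$ points at height $j$, by the points $(0,j),\ldots,(n-1,j)$. Sliding the columns is defined in the same way.

\begin{lemma}\label{lem:basic}
Let $D$ be a diagram.
\begin{enumerate}
\item Affine automorphisms of $\ZZ^2$ preserve $h_s(D)$.
\item If $D\subset\NN^2$ and $s\geq1$, then $h_s(D)\leq h_{s-1}(D\setminus\Delta)$.
\item If $D'$ is obtained by sliding the rows, or the columns, of $D$, then $h_s(D)\leq h_s(D')$.
\end{enumerate}
\end{lemma}

\begin{proof}
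(1) A translation multiplies $V_D$ by a monomial, and an element of $\mathrm{GL}_2(\ZZ)$ acts through an automorphism of $(\CC^*)^2$.

(2) Put one of the points at the origin.

(3) By (1), we may assume that $D\subset\NN^2$ and that we slide the rows. Let $i_1,\ldots,i_n$ be the abscissae in the row at height $j$. We have $x^i=\sum_k\binom{i}{k}(x-1)^k$. The matrix with entries $\binom{i_l}{k}$, for $1\leq l\leq n$ and $0\leq k<n$, is invertible by Vandermonde, since $\binom{i}{k}$ is a polynomial of degree $k$ in $i$. Hence the span of $x^{i_1},\ldots,x^{i_n}$ has a basis
$$g_{j,k}(x)=(x-1)^k+\text{higher powers of }(x-1),\qquad 0\leq k<n.$$
The expressions $t^{-k}g_{j,k}(1+tx)\,y^j$, taken over all rows, are polynomials in $t,x,y$. For $t\neq0$, they form a basis of the pull-back of $V_D$ by the automorphism $(x,y)\mapsto(1+tx,y)$ of $\CC^2$. For $t=0$, they are the monomial basis of $V_{D'}$. The claim follows by semicontinuity in $t$.
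\end{proof}

\subsection{Folding}
Sliding in a slanted direction reduces the number of rows.

\begin{lemma}\label{lem:fold}
Let $D$ be a partition and let $p\geq1$ be an integer. Give each $(i,j)\in D$ the label $\min\{\lfloor i/p\rfloor,j\}$, and let $w_k$ be the number of points with label $k$. Then the diagram $F_p(D)=(w_0,w_1,\ldots)$ has $|D|$ points, and $h_s(D)\leq h_s(F_p(D))$.
\end{lemma}

\begin{proof}
Adding $(p,1)$ to a point raises its label by one. Since $D$ is a partition, subtracting $(p,1)$ from a point of $D$ with positive label gives a point of $D$. So, if a line of direction $(p,1)$ contains $l$ points of $D$, their labels are $0,\ldots,l-1$. Thus $w_k$ is the number of such lines with more than $k$ points of $D$.

The automorphism $(i,j)\mapsto(i-pj,j)$ turns these lines into columns. After sliding the columns, the row at height $k$ has $w_k$ points. Now slide the rows, and apply Lemma \ref{lem:basic}.
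\end{proof}

\begin{example}
For $R_{7,4}=(8^5)$ and $p=3$, the labels are
$$\begin{matrix}
0&0&0&1&1&1&2&2\\
0&0&0&1&1&1&2&2\\
0&0&0&1&1&1&2&2\\
0&0&0&1&1&1&1&1\\
0&0&0&0&0&0&0&0
\end{matrix}$$
and the folded diagram is $F_3(8^5)=(20,14,6)$.
\end{example}

\section{Hilbert function in low bi-degrees}\label{sec:low}

For $b\leq m$, no degeneration is needed.

\begin{theorem}\label{thm:low}
Suppose that $0\leq b\leq\min\{a,m\}$. If $s=2k+1$ and $c:=a-bk-s(m-b)$ satisfies $0\leq c\leq b-2$, then $\HF_\XX(a,b)=(a+1)(b+1)-\binom{c+2}{2}$. In all other cases,
$$\HF_\XX(a,b)=\min\left\{(a+1)(b+1),\ s\binom{m+1}{2}-s\binom{m-b}{2}\right\}.$$
\end{theorem}

\begin{proof}
We only use $0\leq b\leq m$, and we let $a$ be any integer; $R_{a,b}$ is empty for $a<0$. If $s\geq2$, an automorphism of $\PP^1\times\PP^1$ takes two of the points to $(0,0)$ and $(\infty,\infty)$, and leaves the others general. These two fat points cut out the span of the monomials $x^iy^j$ with
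$$0\leq j\leq b,\qquad m\leq i+j\leq a+b-m.$$
The condition $0\leq i\leq a$ is automatic, because $b\leq m$. The map $(i,j)\mapsto(i+j-m,j)$ takes this diagram to a rectangle, and we obtain
$$h_s(R_{a,b})=h_{s-2}(R_{a-(2m-b),\,b}).$$
Put $k=\lfloor s/2\rfloor$ and $a'=a-k(2m-b)$. Since $\binom{m+1}{2}-\binom{m-b}{2}=\frac12(b+1)(2m-b)$, the displayed formula of the theorem says that $h_s(R_{a,b})=\max\{0,v\}$, where
$$v=(b+1)\left(a+1-\tfrac{s}{2}(2m-b)\right).$$

If $s=2k$, then $h_s(R_{a,b})=|R_{a',b}|=\max\{0,v\}$.

If $s=2k+1$, then $c=a'+b-m$. Move the last point to the origin, and count the points of $R_{a',b}\setminus\Delta$ at each height $b-l$. This gives
$$h_s(R_{a,b})=\sum_{l=0}^{b}\max\{0,\,c+1-l\},\qquad\text{while}\qquad v=\sum_{l=0}^{b}(c+1-l).$$
The first sum is $\max\{0,v\}$ if $c\leq-1$ or $c\geq b-1$, and it is $\binom{c+2}{2}$ otherwise.
\end{proof}

\section{Triple points}\label{sec:triple}

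Let now $m=3$, so that $\Delta=(3,2,1)$. Every diagram satisfies $h_s(D)\geq\max\{0,|D|-6s\}$, and we call $D$ \emph{non-defective} if equality holds for all $s\geq0$. We write $D\red E$ to mean that $D$ is non-defective if $E$ is. By Section \ref{sec:tools}, this is so when $E$ comes from $D$ by an automorphism of $\ZZ^2$, by sliding or by folding. Also, $D\red D\setminus\Delta$ when $\Delta\subset D\subset\NN^2$.

We first express these operations in terms of sequences. Then we study diagrams with three rows, and finally we fold the rectangles.

\begin{lemma}\label{lem:moves}
Let $n=(n_1,\ldots,n_k)$, with $k\geq3$. Then $n\red n'$ if $n'$ is obtained in one of the following ways.
\begin{enumerate}
\item Reverse $n$, or sort it in non-increasing order.
\item {\rm(Bottom cut.)} Subtract $(3,2,1)$ from the first three entries, provided that they stay non-negative.
\item {\rm(Top cut.)} If $n$ is a partition with $n_{k-1}\geq3$ and $n_k\geq1$, subtract from the last three entries
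$$(1,2,3)\ \text{ if } n_k\geq3,\qquad (1,3,2)\ \text{ if } n_k=2,\qquad (2,3,1)\ \text{ if } n_k=1.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), reflect the diagram, or slide its columns. For (2), remove $\Delta$ and slide the rows. For (3), remove $\Delta$ and slide the columns. The first three columns then lose their top $3$, $2$ and $1$ points. Their heights were $(k,k,k)$, $(k,k,k-1)$ or $(k,k-1,k-1)$ in the three cases, so the last three rows lose the stated numbers of points. Now slide the rows.
\end{proof}

\begin{definition}
Let $n=(n_1,n_2,n_3)$ be a triple of non-negative integers with sum $N$. Its \emph{deviations} are the numbers $e_i=n_i-N/3$. We say that $n$ is
\begin{itemize}
\item \emph{balanced} if $|e_i|<N/6+1$ for $i=1,2,3$;
\item \emph{exceptional} if $n=(2q+e,\,2q,\,2q-e)$ for some integers $q,e$ with $q+e$ odd.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:three}
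A balanced triple that is not exceptional is non-defective.
\end{proposition}

\begin{proof}
We use induction on $N$. If $N\leq5$, each entry is less than $N/2+1$, hence at most $3$. The sorted triple is then contained in $\Delta$, so it is non-defective by Lemma \ref{lem:basic}(2).

Let $N\geq6$. The triple $n-(3,2,1)$ has sum $N-6$ and deviations $(e_1-1,e_2,e_3+1)$. It is not exceptional, because adding $(3,2,1)$ to an exceptional triple just raises $q$ and $e$ by one. So we conclude by a bottom cut and induction as soon as
\begin{equation}\label{eq:step}
|e_1-1|,\quad |e_2|,\quad |e_3+1|\quad\text{are all less than } N/6.
\end{equation}
The cut is allowed, since \eqref{eq:step} makes the new entries greater than $N/6-2\geq-1$. It remains to arrange \eqref{eq:step} by Lemma \ref{lem:moves}(1), without making $n$ exceptional.

\smallskip
\noindent(a) \emph{The sorted triple is not exceptional.} We sort, so that $e_1\geq e_2\geq e_3$. The deviations have sum zero, so $e_1\geq0\geq e_3$ and
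$$|e_2|\leq\tfrac12\max\{e_1,-e_3\}<\tfrac12(N/6+1)\leq N/6.$$
Both $e_1-1$ and $-e_3-1$ lie in the interval $[-1,N/6)$. Hence \eqref{eq:step} can fail only if $N=6$ and $e_1e_3=0$, that is, if $n=(2,2,2)$. But this triple is exceptional.

\smallskip
\noindent(b) \emph{The sorted triple is exceptional}, say $(2q+e,2q,2q-e)$. In this case we do not sort. Since $n$ is not exceptional, $e_2\neq0$. So $e\geq1$ and, after reversing $n$ if necessary, its deviations are $(e,-e,0)$ or $(0,e,-e)$. The three numbers in \eqref{eq:step} are then at most $e$. Finally, $e\leq q$ because $n$ is balanced, and $q+e$ is odd, so $e<q=N/6$.
\end{proof}

Four small rectangles will escape the general estimate, and we settle them first.

\begin{lemma}\label{lem:small}
The rectangles $(5^5)$, $(7^6)$, $(7^7)$ and $(7^{10})$ are non-defective.
\end{lemma}

\begin{proof}
In the last two lines below, the first step is the folding $F_2$. All the other steps are top cuts.
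\begin{align*}
(5^5)&\red(5,5,4,3,2)\red(5,5,3),\\
(7^6)&\red(7^3,6,5,4)\red(7^3,5,3,1)\red(7^3,3)\red(7,6,5),\\
(7^7)&\red(19,15,11,4)\red(19,14,9,1)\red(19,12,6),\\
(7^{10})&\red(25,21,17,7)\red(25,20,15,4)\red(25,19,13,1)\red(25,17,10).
\end{align*}
Each final triple is balanced and not exceptional, so Proposition \ref{prop:three} applies.
\end{proof}

\begin{proposition}\label{prop:rectangles}
If $A,B\geq5$ and $\{A,B\}\neq\{5,6\}$, the rectangle $(A^B)$ is non-defective.
\end{proposition}

\begin{proof}
Write $A=3p-r$ with $r\in\{0,1,2\}$. In the folding $F_p$, no label exceeds $2$, and for $k\leq2$ there are $(A-kp)(B-k)$ points with label at least $k$. Therefore
\begin{equation}\label{eq:fold}
(A^B)\red F_p(A^B)=\big(pB-r+2p,\ \ pB-r,\ \ (p-r)(B-2)\big).
\end{equation}
The deviations are $(2p+\delta,\ \delta,\ -2p-2\delta)$, where $\delta=r(B-3)/3\geq0$. So the triple is balanced if and only if $2p+2\delta<AB/6+1$, which rearranges to
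\begin{equation}\label{eq:balanced}
(A-4r)(B-4)>8r-6.
\end{equation}
It is exceptional if and only if $r=0$ and $AB\equiv6\pmod{12}$. We now apply Proposition \ref{prop:three}, exchanging $A$ and $B$ when convenient.

\smallskip
\noindent{\sc[One side is $\equiv2$ mod $3$]} Call this side $A$, so that $r=1$. Then \eqref{eq:balanced} reads $(A-4)(B-4)>2$. It fails only for $(A,B)=(5,6)$, which is excluded, and for $(5,5)$, which is in Lemma \ref{lem:small}.

\smallskip
\noindent{\sc[Both sides are $\equiv1$ mod $3$]} Take $A\geq B\geq7$. Now $r=2$, and \eqref{eq:balanced} reads $(A-8)(B-4)>10$. It fails only for $(A,B)=(7,7)$ and $(10,7)$, which are in Lemma \ref{lem:small}.

\smallskip
\noindent{\sc[The remaining rectangles]} Both sides are at least $6$, and one is divisible by $3$. Call it $A$, choosing $A=6$ if possible. Then $r=0$ and \eqref{eq:balanced} holds, so we are done unless $AB\equiv6\pmod{12}$.

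In that case we make one top cut before folding:
$$(A^B)\red(A^{B-3},A-1,A-2,A-3).$$
Put $\varepsilon=1$ if $p=2$, and $\varepsilon=0$ if $p\geq3$. Of the six points removed from the upper right corner, $\varepsilon$ have label $1$ and the others have label $2$. Hence $F_p$ now gives the triple in \eqref{eq:fold} minus $(0,\varepsilon,6-\varepsilon)$. Its sum is $3pB-6$ and its deviations are
$$(2p+2,\ \ 2-\varepsilon,\ \ -2p-4+\varepsilon).$$
The middle deviation is not zero, so this triple is not exceptional. It is balanced if $2p+4-\varepsilon<pB/2$, that is, if
$$p(B-4)>8-2\varepsilon.$$
If $p\geq3$, then $B\geq7$ by the choice of $A$, and the inequality holds. If $p=2$, then $B$ is odd, and it holds unless $B=7$. This last rectangle is in Lemma \ref{lem:small}.
\end{proof}

\begin{theorem}\label{thm:triple}
Suppose that $m=3$ and $a\geq b\geq1$. Then $\HF_\XX(a,b)=\min\{(a+1)(b+1),6s\}$, apart from the following cases:
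\begin{enumerate}
\item if $b=1$ and $5s<2(a+1)$, the value is $5s$;
\item if $s=2k+1$, the value is $(a+1)(b+1)-1$ in bi-degrees $(4k+1,2)$ and $(3k,3)$, and it is $6s-1$ in bi-degree $(3k+1,3)$;
\item if $s=5$ and $(a,b)=(5,4)$, the value is $29$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $b\leq3$, we apply Theorem \ref{thm:low}. If $b=1$, it gives $\min\{2(a+1),5s\}$, which accounts for (1). If $b=2$ or $b=3$, it gives $\min\{(a+1)(b+1),6s\}$, unless $s=2k+1$ and $(b,c)$ is one of $(2,0)$, $(3,0)$, $(3,1)$. These are the three bi-degrees in (2). In the last one, $(a+1)(b+1)-3=12k+5=6s-1$.

For $b\geq4$ and $(a,b)\neq(5,4)$, we apply Proposition \ref{prop:rectangles}.

It remains to consider $R=R_{5,4}=(6^5)$. Deleting one point leaves $(6^4,5)$, and $F_2(6^4,5)=(14,10,5)$ is balanced and not exceptional. Hence
$$30-6s\leq h_s(R)\leq1+\max\{0,\,29-6s\}.$$
This gives $h_s(R)=30-6s$ for $s\leq4$, and $h_5(R)\leq1$. Through five points there pass non-zero forms $f$ and $g$ of bi-degrees $(2,1)$ and $(1,2)$. The product $f^2g$ has bi-degree $(5,4)$ and vanishes to order at least $3$ at each of the points. So $h_5(R)=1$, which is (3). Since $f^2g$ does not vanish at a sixth general point, $h_s(R)=0$ for $s\geq6$.
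\end{proof}

\end{document}
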